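\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\hypersetup{hidelinks}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathsf X}
\newcommand{\Z}{\mathsf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\Drift}{\mathsf B}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

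\title[Convergence of the Markov local-field equation]{Projected Log-Sobolev Inequalities and Convergence of the Markov Local-Field Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Markov local-field equation is a conditional McKean--Vlasov equation attached to interacting diffusions on the $\kappa$-regular tree. Hu and Ramanan \cite{HR} showed that it dissipates a sparse free energy, obtained an exponential rate for $\kappa=2$, and asked for rates when $\kappa\ge3$.

We answer this question for every $\kappa$ and every Lipschitz interaction, of any strength, when the confinement satisfies a log-Sobolev inequality. Each solution converges to one stationary law at least polynomially. It converges exponentially unless $1/(\kappa-1)$ is an eigenvalue of the edge kernel of that law on centered functions. When the stationary law is unique, this spectral condition is necessary and sufficient for the modified log-Sobolev inequality. If it fails, the worst-case decay is no faster than $t^{-2}$, and this exponent is attained.
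\end{abstract}

\maketitle

\section{Introduction}
Fix integers $\kappa\ge2$ and $d\ge1$, and let $\X=\mathbb R^d$ and $\Z=\X^{\kappa+1}$. A point $(x_0,\dots,x_\kappa)\in\Z$ is a configuration on a star with root $0$ and leaves $1,\dots,\kappa$. For $P\in\Pc(\Z)$, let $\bar P$ be its \emph{edge marginal}, the law of $(X_0,X_1)$. We call $P$ \emph{symmetric} if it is invariant under permutations of the leaves and $\bar P$ is invariant under exchange of its two coordinates. Given a confining potential $U$ and an even interaction potential $W$, put
\[
 b:=\nabla U(x_0)+\sum_{v=1}^\kappa\nabla W(x_0-x_v),\qquad
 \gamma_P(x,y):=\E^P[\,b\mid X_0=x,\ X_1=y\,].
\]
The \emph{Markov local-field equation} is the system
\begin{equation}\label{eq:mlfe}
\left\{\begin{aligned}
 dX_0(t)&=-b\bigl(X(t)\bigr)\,dt+\sqrt2\,dB_0(t),\\
 dX_v(t)&=-\gamma_{P_t}\bigl(X_v(t),X_0(t)\bigr)\,dt+\sqrt2\,dB_v(t),\qquad 1\le v\le\kappa,
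\end{aligned}\right.\tag{MLFE}
\end{equation}
where $P_t$ is the law of $X(t)$ and the $B_v$ are independent Brownian motions. It is the Markovian counterpart of the local-field equation of \cite{LRW}, which describes a typical neighborhood in a system of interacting diffusions on a large random $\kappa$-regular graph.

In \cite{HR}, Hu and Ramanan proved that \eqref{eq:mlfe} is well posed when $\nabla U$ has linear growth and $\nabla W$ is bounded. They also showed that the \emph{sparse free energy}
\[
 \Fc(P):=\int P\log P-\frac\kappa2\int\bar P\log\bar P
 +\E^P\Bigl[U(X_0)+\frac\kappa2W(X_0-X_1)\Bigr]
\]
decreases along solutions at the rate $\Ic(P_t)$, where
\begin{equation}\label{eq:pfi}
\begin{gathered}
 \Ic(P):=\sum_{v=0}^\kappa\E^P|R_v|^2,\qquad R_0:=\nabla_0\log P+b,\\
 R_v:=\nabla_v\log P-\E^P[\nabla_v\log P\mid X_0,X_v],\qquad 1\le v\le\kappa .
\end{gathered}\tag{PFI}
\end{equation}
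From this they deduced convergence to stationarity, without a rate. For $\kappa=2$, under additional conditions, they obtained an exponential rate from the \emph{modified log-Sobolev inequality}
\begin{equation}\label{eq:mlsi}
 \Fc(P)-\inf\Fc\le C\,\Ic(P).\tag{MLSI}
\end{equation}
Their proof represents $\Fc$ as a limit of relative entropies per site on long paths, and they have no such representation for $\kappa\ge3$. Open Problem~5 of \cite{HR} asks for rates of convergence when $\kappa\ge3$. They point out that no rate is known even when the stationary law is unique, and that it is unclear whether exponential decay can hold when it is not.

We treat both regimes under the following hypothesis.

\begin{assumption}\label{ass}
The functions $U,W$ are $C^2$, $W$ is even, $L:=\|\nabla W\|_\infty<\infty$, and $\nabla U$ has linear growth. Moreover, $e^{-U}$ is integrable and the probability measure proportional to it satisfies a logarithmic Sobolev inequality.
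\end{assumption}

Let $\Qc$ be the set of symmetric laws with finite second moment and finite entropy. For a stationary law $\pi$ with one-site marginal $\rho$, the \emph{edge kernel}
\[
 K_\pi\varphi(x):=\E^\pi[\varphi(X_1)\mid X_0=x]
\]
is a compact self-adjoint operator on the centered functions in $L^2(\rho)$; see Section~\ref{sec:gradient}. We write $\lambda(\pi)$ for the top of its spectrum on that space. We call $\pi$ \emph{nondegenerate} if $1/(\kappa-1)$ is not one of its eigenvalues there.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, there is $\alpha>0$, depending only on $d,\kappa,U,W$, with the following property. For every solution of \eqref{eq:mlfe} there are a stationary law $\pi$ and a constant $C<\infty$ such that, for $t\ge1$,
\begin{equation}\label{eq:rate}
 0\le\Fc(P_t)-\Fc(\pi)\le Ct^{-1-\alpha},\qquad
 H(P_t\mid\pi)+W_2(P_t,\pi)^2\le Ct^{-\alpha}.\tag{Rate}
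\end{equation}
If $\pi$ is nondegenerate, both upper bounds can be replaced by $Ce^{-rt}$, where $r>0$ depends only on $d,\kappa,U,W$ and $\pi$.
\end{theorem}

\begin{theorem}\label{thm:unique}
Let Assumption~\ref{ass} hold, and suppose that there is only one stationary law $\pi$. Then $\Fc(\pi)=\inf_\Qc\Fc$ and $(\kappa-1)\lambda(\pi)\le1$.
\begin{enumerate}[label=(\roman*)]
\item If $(\kappa-1)\lambda(\pi)<1$, there is $C<\infty$ such that
\[
 \Fc(P)-\Fc(\pi)\le H(P\mid\pi)\le C\,\Ic(P),\qquad P\in\Qc .
\]
In particular, $\Fc(P_t)-\Fc(\pi)\le e^{-t/C}\bigl(\Fc(P_0)-\Fc(\pi)\bigr)$ whenever $P_0\in\Qc$.
\item If $(\kappa-1)\lambda(\pi)=1$, then \eqref{eq:mlsi} fails for every $C$. More precisely, there are $c>0$, solutions $(P^j_t)$ with $H(P_0^j\mid\pi)\to0$, and times $t_j\to\infty$ such that
\[
 \Fc(P^j_{t_j})-\Fc(\pi)\ge c\,t_j^{-2}.
\]
\end{enumerate}
\end{theorem}

Neither theorem requires convexity or a weak interaction. The log-Sobolev hypothesis cannot be dropped, since for $W=0$ and product laws \eqref{eq:mlsi} is that very inequality.

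Section~\ref{sec:criteria} contains three complements. Case (i) always occurs for $\kappa=2$. For a generic $U$ all stationary laws are nondegenerate, so that every solution converges exponentially, whether or not the stationary law is unique. The exponent $2$ in case (ii) is optimal. When $\nabla W$ is unbounded, well-posedness is itself listed as open in \cite{HR}. For such interactions we prove only a sufficient condition, Proposition~\ref{prop:unbounded}, which covers all attractive quadratic models.

Our starting point is the method of Feng, Sauldubois and Zhang \cite{FSZ} for projected Langevin dynamics. They compare the current law with a \emph{moving bridge}, obtained by rescaling a Gibbs weight in each coordinate, and they control the entropy relative to this bridge by a projected Fisher information. The leaf terms of \eqref{eq:pfi} are projected in the same way. We therefore rescale the Gibbs weight of the star by a function $g$ of each leaf. This produces a bridge $\pi^g$, an edge law $\omega^g$ and an energy $\Phi(g)$ such that
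\[
 \Fc(P)=H(P\mid\pi^g)-\tfrac\kappa2H(\bar P\mid\omega^g)+\Phi(g).
\]
In \cite{FSZ} the bridge approaches equilibrium because the marginals solve closed equations. Here they do not, and the symmetry of $\bar P$ takes over that role. We show that, for every $P$, the function $g$ can be chosen so that
\[
 H(P\mid\pi^g)+H(\bar P\mid\omega^g)+\|g-Tg\|^2\le C\,\Ic(P),
\]
where $T$ is the belief propagation map of the tree. This \emph{projected log-Sobolev inequality} holds at every interaction strength. It reduces the problem to a gradient inequality for $\Phi$, which is an analytic function on a Hilbert space.

\subsection{Related literature}
The stationary laws of \eqref{eq:mlfe} are marginals of splitting Gibbs measures on the tree \cite{HR}. Lacker and Zhang \cite{LZ} study the corresponding fixed point problem. They prove uniqueness under a convexity condition, by combining log-Sobolev and transport inequalities for the conditional laws, and the proof of Proposition~\ref{prop:unbounded} adapts that argument. The companion paper \cite{HR2} analyzes the long-time behavior for quadratic potentials when $\kappa=2$ and $d=1$.

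The functional $\Phi$ is the Bethe free energy written in terms of messages. Its link with belief propagation is classical \cite{YFW,DMS}, and the decomposition of $\Fc$ above is a form of the reparametrization identity of \cite{WJW}.

The projected log-Sobolev inequality was introduced by Conforti, Lacker and Pal \cite{CLP} for couplings with two fixed marginals, and it is proved on the torus by compactness in \cite{FSZ}. Besides the moving bridge, we take two devices from \cite{FSZ}. The first is to prove a Hellinger bound and then upgrade it by an ordinary log-Sobolev inequality. The second is a short-time stability estimate for the entropy. Our proof of the Hellinger bound is different, because we have no control on the marginals of $P$.

For mean-field equations, the relation between phase transitions and log-Sobolev inequalities is studied in \cite{DGPS}, local rates near one of several equilibria in \cite{MR}, and rates based on gradient inequalities in \cite{CJS}. We reduce to the \L{}ojasiewicz inequality \cite{Loj} by the method of Simon \cite{Sim}. The lower bound in Theorem~\ref{thm:unique} uses the length estimate of Otto and Villani \cite{OV}.

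\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the properties of solutions that we need and a uniform log-Sobolev inequality. Section~\ref{sec:static} constructs the bridges and proves the projected log-Sobolev inequality and the gradient inequality. Section~\ref{sec:rates} proves both theorems and ends with criteria, examples and unbounded forces.

\subsection{Notation}
Adding constants to $U$ and $W$ changes $\Fc$ only by a constant. Under Assumption~\ref{ass} we may therefore suppose that $W(0)=0$ and that
\[
 n(dx):=e^{-U(x)-\kappa W(x)}\,dx
\]
is a probability measure. Indeed, the log-Sobolev inequality makes $e^{-U+a|x|}$ integrable for every $a$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(n)$. Unless stated otherwise, constants $c,C>0$ depend only on $d,\kappa,U,W$.

Laws on $\Z$ and $\X^2$ are identified with their Lebesgue densities, and $\nabla_v$ is the weak gradient in $x_v$. We write $H(P\mid Q)$ for relative entropy and $I(P\mid Q)=\E^P|\nabla\log\frac{dP}{dQ}|^2$ for relative Fisher information. We set $\Ic(P)=\infty$ unless $\nabla\log P\in L^2(P)$.

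Besides the Wasserstein distance $W_2$, we use the Hellinger and bounded Lipschitz distances
\[
 \dH(P,Q)^2=\int\bigl(\sqrt{dP}-\sqrt{dQ}\bigr)^2,\qquad
 \dBL(P,Q)=\sup_{\|f\|_\infty\le1,\ \Lip f\le1}\int f\,d(P-Q).
\]
Recall that $\dH^2\le H$, that $|\int f\,d(P-Q)|\le2\|f\|_\infty\dH(P,Q)$, that $\dBL\le\min(2\dH,W_2)$, and that $\dH(P^{\otimes\kappa},Q^{\otimes\kappa})\le\kappa\,\dH(P,Q)$.

Two further properties of $\dH$ will be used. First, if $P=P'(du)P_u$ and $Q=Q'(du)Q_u$ are disintegrations, the triangle inequality through $Q$ gives
\begin{equation}\label{eq:cond}
 \int\dH(P_u,Q_u)^2\,P'(du)=\dH\bigl(P,P'(du)Q_u\bigr)^2\le4\,\dH(P,Q)^2 .
\end{equation}
Second, if $M^{-1}\le w\le M$, then normalizing the vectors $\sqrt{w\,dP}$ and $\sqrt{w\,dQ}$ gives
\begin{equation}\label{eq:weight}
 \dH\Bigl(\frac{wP}{\int w\,dP},\frac{wQ}{\int w\,dQ}\Bigr)\le2M\,\dH(P,Q).
\end{equation}
Since $|b-\nabla U(x_0)|\le\kappa L$, the function $\gamma_Q$ makes sense for every $Q\in\Pc(\Z)$, and \eqref{eq:cond} yields
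\begin{equation}\label{eq:gamma-stab}
 \int|\gamma_P-\gamma_Q|^2\,d\bar P\le16\kappa^2L^2\,\dH(P,Q)^2 .
\end{equation}
Here $\gamma_Q$ may be computed from any version of the conditional law under $Q$.

\section{Dissipation and regularization}\label{sec:prelim}

Assumption~\ref{ass} is in force from now on, except in Section~\ref{sec:unbounded}.

\begin{definition}
A \emph{solution} is a weak solution of \eqref{eq:mlfe} on $[0,\infty)$ such that $P_0$ has a finite second moment and every $P_t$ is symmetric. A law $\pi$ is \emph{stationary} if there is a solution with $P_t=\pi$ for all $t$.
\end{definition}

By \cite[Section~3]{HR}, when $\nabla U$ has linear growth and $\nabla W$ is bounded, every $P_0\in\Qc$ is the initial law of a solution, which is unique in law. Only the existence statement is used below, and only for Theorem~\ref{thm:unique}.

\subsection{The dissipation identity}
Let $P\in\Qc$ with $\Ic(P)<\infty$. Conditional expectations of logarithmic gradients are logarithmic gradients of marginals, so
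\begin{equation}\label{eq:Rbar}
 \bar R(x,y):=\E^P[R_0\mid X_0=x,X_1=y]=\nabla_x\log\bar P(x,y)+\gamma_P(x,y).
\end{equation}
By Jensen's inequality, $\int|\bar R|^2d\bar P\le\E^P|R_0|^2$. Because $\bar P$ is symmetric, \eqref{eq:Rbar} also determines the gradient in a leaf variable:
\begin{equation}\label{eq:leaf}
 \nabla_v\log P=R_v+\bar R(x_v,x_0)-\gamma_P(x_v,x_0),\qquad1\le v\le\kappa .
\end{equation}
We denote by $\Drift[P]$ the vector field on $\Z$ with components $b$ and $\gamma_P(x_v,x_0)$, $1\le v\le\kappa$.

Identity \eqref{eq:H} below is the H-theorem of \cite{HR}. We repeat the computation because it also gives the other two estimates.

\begin{lemma}\label{lem:flow}
The functional $\Fc$ is bounded below on $\Qc$. Every solution satisfies $P_t\in\Qc$ for $t>0$. If $P_s\in\Qc$ and $t>s$, then
\begin{align}
 \Fc(P_s)-\Fc(P_t)&=\int_s^t\Ic(P_u)\,du,\label{eq:H}\\
 W_2(P_s,P_t)^2&\le(\kappa+1)(t-s)\bigl(\Fc(P_s)-\Fc(P_t)\bigr).\label{eq:speed}
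\end{align}
If, in addition, $\pi$ is a positive $C^1$ probability density with $\nabla\log\pi=-\Drift[\pi]$, then
\begin{equation}\label{eq:short}
 H(P_t\mid\pi)\le e^{C(t-s)}H(P_s\mid\pi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the one-site marginal of $P\in\Qc$. Subadditivity of entropy gives
\[
 \int P\log P\ge\kappa\int\bar P\log\bar P-(\kappa-1)\int\rho\log\rho,\qquad
 \int\bar P\log\bar P\ge2\int\rho\log\rho .
\]
Hence $\Fc(P)\ge\int(\log\rho+U-\kappa L|x|)\,d\rho\ge-\log\int e^{-U+\kappa L|x|}\,dx$.

The drift $\Drift[P_t]$ has linear growth, uniformly in $t$, so second moments are locally bounded. By Girsanov's theorem, $P_t$ has finite entropy relative to the convolution of $P_0$ with a Gaussian law. That convolution has a bounded density, so $P_t\in\Qc$.

If $P_s\in\Qc$, then $\int_s^t\E^{P_u}|\nabla\log P_u|^2\,du<\infty$ by \cite[Theorem~7.4.1]{BKRS}. Thus $(P_u)$ solves the continuity equation with the square-integrable velocity $\xi=-\nabla\log P_u-\Drift[P_u]$. By \eqref{eq:leaf}, its components are
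\[
 \xi_0=-R_0,\qquad\xi_v=-R_v-\bar R(x_v,x_0).
\]
For $v\ge1$, $R_v$ is orthogonal to all functions of $(X_0,X_v)$. Therefore $\E|\xi|^2\le(\kappa+1)\Ic(P_u)$, and \eqref{eq:speed} will follow from \eqref{eq:H}.

The chain rule for the entropy \cite[Sections~10.1.2 and~10.4]{AGS} applies to both $(P_u)$ and $(\bar P_u)$. It shows that $\Fc(P_u)$ is absolutely continuous with derivative $\E[\nabla\psi\cdot\xi]$, where
\[
 \psi=\log P_u+U(x_0)+\frac12\sum_{v\ge1}\bigl(W(x_0-x_v)-\log\bar P_u(x_0,x_v)\bigr).
\]
With $A(x,y)=\nabla_x\log\bar P_u(x,y)+\nabla W(x-y)$, we have
\[
 \nabla_0\psi=R_0-\frac12\sum_{v\ge1}A(x_0,x_v),\qquad
 \nabla_v\psi=R_v+\frac12A(x_v,x_0).
\]
The root contributes $-\E|R_0|^2+\frac\kappa2\int A\cdot\bar R\,d\bar P_u$ to the derivative. The leaves contribute $-\sum_{v\ge1}\E|R_v|^2-\frac\kappa2\int A\cdot\bar R\,d\bar P_u$. This proves \eqref{eq:H}.

Finally, $\xi=-\nabla\log(P_u/\pi)-(\Drift[P_u]-\Drift[\pi])$. The same chain rule, the symmetry of $\bar P_u$ and \eqref{eq:gamma-stab} give
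\[
 \frac d{du}H(P_u\mid\pi)\le\frac14\E\bigl|\Drift[P_u]-\Drift[\pi]\bigr|^2
 =\frac\kappa4\int|\gamma_{P_u}-\gamma_\pi|^2\,d\bar P_u\le C\,H(P_u\mid\pi).
\]
Gronwall's inequality yields \eqref{eq:short}.
\end{proof}

\subsection{A uniform log-Sobolev inequality}
A probability measure on $\X^j$ is a \emph{$\Lambda$-tilt} if its density has the form $e^{u}\prod_ie^{-U(x_i)}$ with $\Lip u\le\Lambda$. The normalization forces $|u(0)|\le C_{j,\Lambda}$. A mixture of $\Lambda$-tilts is again a $\Lambda$-tilt. The next lemma is a uniform version of a perturbation result of Aida and Shigekawa \cite{AS}.

\begin{lemma}\label{lem:lsi}
For all $j$ and $\Lambda$ there is $C_{j,\Lambda}<\infty$ such that every $\Lambda$-tilt $\eta$ on $\X^j$ satisfies $H(\cdot\mid\eta)\le C_{j,\Lambda}I(\cdot\mid\eta)$.
\end{lemma}

\begin{proof}
Let $m$ be the probability measure proportional to $\prod_ie^{-U(x_i)}$, and write $\eta=e^um$. By tensorization, $\operatorname{Ent}_m(f^2)\le c_0\int|\nabla f|^2dm$ for some $c_0$. Let $f$ be bounded and Lipschitz with $\int f^2d\eta=1$. Applying the inequality to $fe^{u/2}$ gives
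\[
 \operatorname{Ent}_\eta(f^2)+\int uf^2\,d\eta\le2c_0\int|\nabla f|^2\,d\eta+\frac{c_0\Lambda^2}2 .
\]
The entropy inequality gives $-2\int uf^2d\eta\le\operatorname{Ent}_\eta(f^2)+\log\int e^{-u}dm$. Hence
\begin{equation}\label{eq:defective}
 \operatorname{Ent}_\eta(f^2)\le4c_0\int|\nabla f|^2\,d\eta+C_{j,\Lambda}.
\end{equation}
By \cite[Proposition~5.1.3]{BGL}, it now suffices to prove a uniform Poincar\'e inequality.

If there were none, we could find $\Lambda$-tilts $\eta_i$ and functions $f_i$ with
\[
 \int f_i\,d\eta_i=0,\qquad\int f_i^2\,d\eta_i=1,\qquad\int|\nabla f_i|^2\,d\eta_i\to0 .
\]
The family $(\eta_i)$ is tight, and \eqref{eq:defective} bounds $\operatorname{Ent}_{\eta_i}(f_i^2)$. So for each $\delta>0$ there is a ball $D$ with $\int_{D^c}(1+f_i^2)\,d\eta_i\le\delta$ for all $i$. On $D$ the densities of the $\eta_i$ are uniformly bounded above and below. The Poincar\'e inequality on $D$ then gives constants $a_i$ with $\int_D(f_i-a_i)^2d\eta_i\to0$. The first constraint implies $\limsup|a_i|\le\delta/(1-\delta)$, and the second implies $\liminf a_i^2\ge1-\delta$. For small $\delta$ this is impossible.
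\end{proof}

In the rest of the paper, \emph{tilt} means a $\Lambda$-tilt on $\X^j$ with $j\le\kappa+1$ and with $\Lambda$ depending only on $\kappa$ and $L$.

\section{Static estimates}\label{sec:static}

No dynamics appear in this section. We attach a bridge to each $P\in\Qc$, show that its energy is within $C\Ic(P)$ of $\Fc(P)$, and then compare that energy with the energies of the stationary laws.

\subsection{Bridges and their properties}
Define the symmetric kernel
\[
 S(x,y):=e^{W(x)+W(y)-W(x-y)} .
\]
Since $W(0)=0$ and $W$ is even,
\begin{equation}\label{eq:S}
 |\log S(x,y)|\le2L\min(|x|,|y|),\qquad|\nabla_x\log S(x,y)|\le2L .
\end{equation}
For $q\in\Pc(\X)$ put $Sq(x)=\int S(x,y)\,q(dy)$ and $Z(q)=\int(Sq)^\kappa dn$, so that $c\le Z(q)\le C$. The \emph{bridge} with message $q$ is
\[
 \pi^q:=\frac1{Z(q)}\,n(dx_0)\prod_{v=1}^\kappa S(x_0,x_v)\,q(dx_v).
\]
It need not be symmetric. Under $\pi^q$ the leaves are conditionally independent given the root, with law $S(x_0,\cdot)q/Sq(x_0)$. The law of the root given the leaves does not depend on $q$. It is the tilt
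\[
 G(dx_0\mid x_1,\dots,x_\kappa)\propto\exp\Bigl(-U(x_0)-\sum_{v\ge1}W(x_0-x_v)\Bigr)dx_0 ,
\]
whose logarithmic gradient is $-b$. The joint law of the leaves is proportional to $w\,q^{\otimes\kappa}$, where
\begin{equation}\label{eq:w}
 w(x_1,\dots,x_\kappa):=\int\prod_{v\ge1}S(x_0,x_v)\,n(dx_0),\qquad c\le w\le C .
\end{equation}

We identify a density $g$ with the measure $g\,n$, and define
\[
 Tq:=\frac{(Sq)^{\kappa-1}}{\int(Sq)^{\kappa-1}dn},\qquad
 \Kc:=\Bigl\{g>0:\ \int g\,dn=1,\ \Lip(\log g)\le2(\kappa-1)L\Bigr\}.
\]
By \eqref{eq:S}, $T$ maps $\Pc(\X)$ into $\Kc$. Every $g\in\Kc$ satisfies $ce^{-C|x|}\le g\le Ce^{C|x|}$. The set $\Kc$ is convex, and it is compact in $L^2(n)$ by the Arzel\`a--Ascoli theorem. For $g\in\Kc$ set
\[
 \omega^g:=\frac{S(x,y)g(x)g(y)}{\langle g,Sg\rangle}\,n(dx)n(dy),\qquad
 \Phi(g):=\frac\kappa2\log\langle g,Sg\rangle-\log Z(g).
\]
Both $\pi^g$ and $\omega^g$ are tilts.

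Since $b=-\nabla_0\log\bigl(n(x_0)\prod_vS(x_0,x_v)\bigr)$, averaging over the leaves $2,\dots,\kappa$ gives
\begin{equation}\label{eq:gamma-bridge}
 \gamma_{\pi^q}(x,y)=-\nabla_x\log\bigl(n(x)\,Tq(x)\,S(x,y)\bigr).
\end{equation}

\begin{lemma}\label{lem:decomp}
For all $P\in\Qc$ and $g\in\Kc$,
\begin{equation}\label{eq:decomp}
 \Fc(P)=H(P\mid\pi^g)-\frac\kappa2H(\bar P\mid\omega^g)+\Phi(g).
\end{equation}
\end{lemma}

\begin{proof}
All coordinates have the same law $\rho$ under $P$. With $s=\int\log S\,d\bar P$, we therefore have
\begin{align*}
 \Fc(P)&=H(P\mid n^{\otimes(\kappa+1)})-\tfrac\kappa2H(\bar P\mid n^{\otimes2})-\tfrac\kappa2s,\\
 H(P\mid\pi^g)&=H(P\mid n^{\otimes(\kappa+1)})-\kappa s-\kappa\textstyle\int\log g\,d\rho+\log Z(g),\\
 H(\bar P\mid\omega^g)&=H(\bar P\mid n^{\otimes2})-s-2\textstyle\int\log g\,d\rho+\log\langle g,Sg\rangle .
\end{align*}
All terms are finite, and the integrals of $\log g$ cancel in \eqref{eq:decomp}.
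\end{proof}

\begin{lemma}\label{lem:stab}
For all $q,q'\in\Pc(\X)$,
\begin{align}
 \dBL(q,q')&\le C\,\dBL(\pi^q,\pi^{q'}),\label{eq:inverse}\\
 \|Tq-Tq'\|+\dH(\pi^{Tq},\pi^{Tq'})&\le C\,\dBL(q,q').\label{eq:smooth}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:S}, the function $\Theta=(1-|x_0|)_+/\prod_{v\ge1}S(x_0,x_v)$ is bounded and Lipschitz on $\Z$. For every $q$ and every bounded $f$,
\[
 \int f\,dq=\frac{\int\Theta\,f(x_1)\,d\pi^q}{\int\Theta\,d\pi^q},\qquad\int\Theta\,d\pi^q\ge c .
\]
This gives \eqref{eq:inverse}.

Next, \eqref{eq:S} implies $|Sq-Sq'|(x)\le Ce^{2L|x|}\dBL(q,q')$, and hence
\[
 |Tq-Tq'|(x)\le Ce^{C|x|}\dBL(q,q').
\]
Since $Tq\ge ce^{-C|x|}$ and $n$ has all exponential moments, both $\|Tq-Tq'\|$ and $\dH(Tq,Tq')$ are at most $C\dBL(q,q')$. All bridges have the same law of the root given the leaves. So \eqref{eq:weight} and \eqref{eq:w} give $\dH(\pi^{Tq},\pi^{Tq'})\le C\dH(Tq,Tq')$, which completes the proof of \eqref{eq:smooth}.
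\end{proof}

By Schauder's theorem, the compact set $\Sc:=\{g\in\Kc:Tg=g\}$ is nonempty. For $g\in\Sc$, the edge marginal of $\pi^g$ is $\omega^g$. Thus $\pi^g\in\Qc$, and \eqref{eq:decomp} gives $\Fc(\pi^g)=\Phi(g)$ and
\begin{equation}\label{eq:decomp-stat}
 \Fc(P)-\Fc(\pi^g)=H(P\mid\pi^g)-\frac\kappa2H(\bar P\mid\omega^g)\le H(P\mid\pi^g).
\end{equation}
Moreover, \eqref{eq:gamma-bridge} shows that $\nabla\log\pi^g=-\Drift[\pi^g]$. Hence $\pi^g$ is stationary and \eqref{eq:short} applies to it.

\subsection{The projected log-Sobolev inequality on the star}
We first show that one application of $T$ turns a Hellinger bound into an entropy bound.

\begin{lemma}\label{lem:upgrade}
For all $P\in\Qc$ and $q\in\Pc(\X)$,
\[
 H(P\mid\pi^{Tq})+H(\bar P\mid\omega^{Tq})\le C\bigl(\Ic(P)+\dH(P,\pi^q)^2\bigr).
\]
\end{lemma}

\begin{proof}
Assume that $\Ic(P)<\infty$, and let $D:=\bar R-\gamma_P+\gamma_{\pi^q}$. By \eqref{eq:gamma-stab},
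\[
 \int|D|^2\,d\bar P\le C\bigl(\Ic(P)+\dH(P,\pi^q)^2\bigr).
\]
Equations \eqref{eq:Rbar}, \eqref{eq:leaf} and \eqref{eq:gamma-bridge} give
\[
 \nabla_0\log\frac P{\pi^{Tq}}=R_0,\qquad
 \nabla_v\log\frac P{\pi^{Tq}}=R_v+D(x_v,x_0),\qquad
 \nabla_x\log\frac{\bar P}{\omega^{Tq}}=D(x,y).
\]
By orthogonality and symmetry,
\[
 I(P\mid\pi^{Tq})=\Ic(P)+\kappa\int|D|^2\,d\bar P,\qquad
 I(\bar P\mid\omega^{Tq})=2\int|D|^2\,d\bar P .
\]
Both reference measures are tilts, so Lemma~\ref{lem:lsi} concludes the proof.
\end{proof}

\begin{proposition}\label{prop:plsi}
For every $P\in\Qc$ with $\Ic(P)<\infty$, there is $g\in\Kc$ such that
\begin{equation}\label{eq:plsi}
 H(P\mid\pi^g)+H(\bar P\mid\omega^g)+\|g-Tg\|^2+|\Fc(P)-\Phi(g)|\le C\,\Ic(P).
\end{equation}
For every $g_*\in\Sc$, the same $g$ satisfies
\begin{align}
 \|g-g_*\|^2&\le C\bigl(\Ic(P)+W_2(P,\pi^{g_*})^2\bigr),\label{eq:g-close}\\
 H(P\mid\pi^{g_*})&\le C\bigl(\Ic(P)+\|g-g_*\|^2\bigr).\label{eq:H-close}
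\end{align}
\end{proposition}

\begin{proof}
Write $\Ic=\Ic(P)$. We approximate $P$ by two laws, each of which has one of the two conditional properties of a bridge. We then build a bridge from the pair.

\smallskip\noindent\emph{Step 1. The root given the leaves.}
Let $\tilde P$ be obtained from $P$ by keeping the leaves and resampling the root from $G$. Lemma~\ref{lem:lsi}, applied conditionally on the leaves, gives
\begin{equation}\label{eq:step1}
 H(P\mid\tilde P)\le C\,\E^P|\nabla_0\log P+b|^2\le C\,\Ic .
\end{equation}

\smallskip\noindent\emph{Step 2. The leaves given the root.}
Under $\tilde P$, the density of $X_0$ given $X_1=y$ is
\[
 a(x\mid y)=\int G(x\mid y,x_2,\dots,x_\kappa)\,P(dx_2,\dots,dx_\kappa\mid X_1=y).
\]
As a mixture of tilts it is a tilt. Differentiating under the integral gives $\nabla_x\log a(x\mid y)=-\gamma_{\tilde P}(x,y)$.

We now use this conditional law of the \emph{root} as the reference measure for a \emph{leaf}. By Lemma~\ref{lem:lsi} and \eqref{eq:leaf},
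\begin{align*}
 \E^P\Bigl[H\bigl(P(dx_1\mid X_0,X_2,\dots,X_\kappa)\bigm|a(\cdot\mid X_0)\bigr)\Bigr]
 &\le C\,\E^P\bigl|\nabla_1\log P+\gamma_{\tilde P}(X_1,X_0)\bigr|^2\\
 &=C\,\E^P\bigl|R_1+(\bar R-\gamma_P+\gamma_{\tilde P})(X_1,X_0)\bigr|^2 .
\end{align*}
The pair $(X_1,X_0)$ has law $\bar P$. Hence \eqref{eq:gamma-stab} and \eqref{eq:step1} bound the right side by $C\Ic$. The left side is at least the conditional mutual information between $X_1$ and $(X_2,\dots,X_\kappa)$ given $X_0$.

Let $p_x$ be the law of $X_1$ given $X_0=x$ under $P$, let $\rho$ be the law of $X_0$, and put $\hat P=\rho(dx_0)\,p_{x_0}^{\otimes\kappa}$. By the chain rule, $H(P\mid\hat P)$ is the sum over $2\le v\le\kappa$ of the conditional mutual informations between $X_v$ and $(X_1,\dots,X_{v-1})$ given $X_0$. By exchangeability, each term is at most the one just estimated. Therefore
\begin{equation}\label{eq:step2}
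 H(P\mid\hat P)\le C\,\Ic .
\end{equation}

\smallskip\noindent\emph{Step 3. Choice of the message.}
By \eqref{eq:step1} and \eqref{eq:step2}, $\dH(\tilde P,\hat P)^2\le C\Ic$. Let $M$ be the joint law of the leaves under $P$. Under $\tilde P$, the law of the leaves given $X_0=z$ is
\[
 M_z\propto\frac{\prod_{v\ge1}S(z,x_v)}{w(x_1,\dots,x_\kappa)}\,M .
\]
The root marginal of $\tilde P$ is a tilt, so it gives mass at least $c$ to the unit ball. By \eqref{eq:cond}, there is therefore a point $z$ with $|z|\le1$ and
\[
 \dH(M_z,p_z^{\otimes\kappa})^2\le C\,\Ic .
\]
Let $q$ be the probability measure proportional to $p_z/S(z,\cdot)$. Reweight both measures in the last display by $w/\prod_vS(z,x_v)$, which lies between $c$ and $C$. The first becomes $M$. The second becomes the law of the leaves under $\pi^q$. Under both $\tilde P$ and $\pi^q$, the root given the leaves has law $G$. Thus \eqref{eq:weight} yields $\dH(\tilde P,\pi^q)^2\le C\Ic$, and by \eqref{eq:step1},
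\begin{equation}\label{eq:step3}
 \dH(P,\pi^q)^2\le C\,\Ic .
\end{equation}

\smallskip\noindent\emph{Step 4. Conclusion.}
Set $g:=Tq$. Lemma~\ref{lem:upgrade} and \eqref{eq:step3} bound the two entropies in \eqref{eq:plsi}, and Lemma~\ref{lem:decomp} then bounds $|\Fc(P)-\Phi(g)|$. Both $\pi^q$ and $\pi^g$ are now within Hellinger distance $C\sqrt\Ic$ of $P$. So Lemma~\ref{lem:stab} gives
\[
 \dBL(q,g)\le C\sqrt\Ic,\qquad\|g-Tg\|=\|Tq-Tg\|\le C\sqrt\Ic .
\]
This proves \eqref{eq:plsi}.

Let $g_*\in\Sc$. By Lemma~\ref{lem:stab} and \eqref{eq:step3},
\[
 \|g-g_*\|=\|Tq-Tg_*\|\le C\,\dBL(\pi^q,\pi^{g_*})\le C\bigl(\sqrt\Ic+W_2(P,\pi^{g_*})\bigr),
\]
which is \eqref{eq:g-close}. Similarly,
\[
 \dH(P,\pi^{g_*})\le\dH(P,\pi^g)+C\,\dBL(q,g_*)\le C\bigl(\sqrt\Ic+\|g-g_*\|\bigr).
\]
Lemma~\ref{lem:upgrade}, applied with the message $g_*=Tg_*$, now gives \eqref{eq:H-close}.
\end{proof}

A stationary law has $\Ic=0$ by \eqref{eq:H}. So \eqref{eq:plsi} recovers the description in \cite{HR}: the stationary laws are exactly the bridges $\pi^g$ with $g\in\Sc$. By \eqref{eq:inverse}, distinct elements of $\Sc$ give distinct laws.

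\subsection{A gradient inequality for the bridge energy}\label{sec:gradient}
By \eqref{eq:S}, $S$ is a Hilbert--Schmidt operator on $L^2(n)$, and
\begin{equation}\label{eq:S-bound}
 \|Sf\|_\infty+\|\nabla Sf\|_\infty\le C\|f\|,\qquad Sg\ge c\quad\text{for }g\in\Kc .
\end{equation}
Therefore $(Sg)^{\kappa-1}$, $Z(g)$ and $\langle g,Sg\rangle$ are continuous polynomials in $g\in L^2(n)$. It follows that $T$ and $\Phi$ are real analytic on a neighborhood of $\Kc$.

Let $g_*\in\Sc$ and $\pi=\pi^{g_*}$. By \eqref{eq:S-bound}, $g_*$ is bounded above and below by positive constants. The same is true of the density with respect to $n$ of the one-site marginal $\rho\propto g_*(Sg_*)\,n$. The edge kernel is
\[
 K_\pi\varphi=\frac{S(g_*\varphi)}{Sg_*}.
\]
It is compact, and it is self-adjoint on $L^2(\rho)$ because $\bar\pi$ is symmetric. By \eqref{eq:S-bound}, its eigenfunctions with nonzero eigenvalue are bounded and Lipschitz.

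Differentiating $T$ gives
\[
 DT(g_*)[g_*\varphi]=(\kappa-1)\,g_*\bigl(K_\pi\varphi-\langle g_*,K_\pi\varphi\rangle\bigr).
\]
This is a compact operator. It fixes $g_*\varphi$ exactly when $\langle g_*,\varphi\rangle=0$ and $\varphi-(\kappa-1)K_\pi\varphi$ is constant. The second condition says that $\tilde\varphi=\varphi-\int\varphi\,d\rho$ solves $\tilde\varphi=(\kappa-1)K_\pi\tilde\varphi$. The first fixes the additive constant in $\varphi$. By the Fredholm alternative,
\begin{equation}\label{eq:nondeg}
 \pi^{g_*}\text{ is nondegenerate}\quad\Longleftrightarrow\quad\mathrm{Id}-DT(g_*)\text{ is invertible}.
\end{equation}

\begin{lemma}\label{lem:loj}
For each $g_*\in\Sc$ there are $\theta\in(\frac12,1]$, $C_*<\infty$ and a neighborhood of $g_*$ in $L^2(n)$ on which
\[
 |\Phi(g)-\Phi(g_*)|\le C_*\|g-Tg\|^{2\theta}.
\]
If $\pi^{g_*}$ is nondegenerate, then also $\|g-g_*\|\le C_*\|g-Tg\|$ on that neighborhood.
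\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:nondeg} and the inverse function theorem.

We turn to the first claim, and allow constants to depend on $g_*$. The symmetry of $S$ gives
\[
 D\Phi(g)f=\kappa\left(\frac{\langle Sf,g\rangle}{\langle Sg,g\rangle}-\frac{\langle Sf,Tg\rangle}{\langle Sg,Tg\rangle}\right).
\]
Hence, near $g_*$,
\begin{equation}\label{eq:grad}
 \|D\Phi(g)\|\le C\|g-Tg\| .
\end{equation}
The operator $\mathrm{Id}-DT(g_*)$ is Fredholm of index zero. So there is a finite-rank operator $A$ such that $\mathrm{Id}-DT(g_*)+A$ is invertible. The map $g\mapsto g-Tg+A(g-g_*)$ then has an analytic local inverse $\Gamma$, with $\Gamma(0)=g_*$.

Let $\phi$ be the restriction of $\Phi\circ\Gamma$ to the range of $A$, which is finite-dimensional. The gradient inequality for real analytic functions \cite{Loj} provides $\theta\in(\frac12,1]$ such that $|\phi(\zeta)-\phi(0)|\le C|\nabla\phi(\zeta)|^{2\theta}$ for small $\zeta$.

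For $g$ near $g_*$, put $\zeta=A(g-g_*)$ and $g'=\Gamma(\zeta)$. Since $g=\Gamma(\zeta+g-Tg)$, we have $\|g-g'\|\le C\|g-Tg\|$. It follows that $\|f-Tf\|\le C\|g-Tg\|$ for every $f$ on the segment from $g$ to $g'$. By \eqref{eq:grad},
\[
 |\Phi(g)-\phi(\zeta)|\le C\|g-Tg\|^2,\qquad|\nabla\phi(\zeta)|\le C\|g-Tg\| .
\]
Together with the inequality for $\phi$, these bounds prove the claim.
\end{proof}

\begin{corollary}\label{cor:global}
The set $\mathcal V:=\Phi(\Sc)$ of energies of stationary laws is finite. There is $\theta\in(\frac12,1)$ such that
\begin{equation}\label{eq:global}
 \dist\bigl(\Fc(P),\mathcal V\bigr)\le C\bigl(\Ic(P)+\Ic(P)^\theta\bigr),\qquad P\in\Qc .
\end{equation}
\end{corollary}

\begin{proof}
Cover $\Sc$ by finitely many open neighborhoods from Lemma~\ref{lem:loj}. In each of them $\Phi$ is constant on $\Sc$, so $\mathcal V$ is finite. Choose $\theta\in(\frac12,1)$ no larger than any of the corresponding exponents. On the rest of the compact set $\Kc$, the function $\|g-Tg\|$ has a positive lower bound and $\Phi$ is bounded. Thus $\dist(\Phi(g),\mathcal V)\le C\|g-Tg\|^{2\theta}$ on all of $\Kc$. Now apply \eqref{eq:plsi}.
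\end{proof}

\section{Rates of convergence}\label{sec:rates}

We now insert the static estimates into the dissipation identity. The bridge is chosen separately at each time, so no regularity of it in time is needed.

\subsection{Proof of the general rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:flow}, $\Fc(P_t)$ decreases to a finite limit $\Fc_\infty$. Put $\Delta(t)=\Fc(P_t)-\Fc_\infty$. In this proof, $C$ may depend on the solution. By Lemma~\ref{lem:flow} again, it is enough to prove the bounds for large $t$.

\smallskip\noindent\emph{Step 1. Decay of the free energy.}
By \eqref{eq:H}, for every $t\ge2$ there is a time $s_t$ such that
\begin{equation}\label{eq:good}
 t-1\le s_t\le t,\qquad\Ic(P_{s_t})\le\Delta(t-1).
\end{equation}
Applying \eqref{eq:global} at these times shows that $\Fc_\infty\in\mathcal V$. Since $\mathcal V$ is finite, $\dist(\Fc(P_t),\mathcal V)=\Delta(t)\le1$ for large $t$. Then \eqref{eq:global} gives, for almost every large $t$,
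\[
 \Delta'(t)=-\Ic(P_t)\le-c\,\Delta(t)^{1/\theta}.
\]
Hence $\Delta(t)\le Ct^{-\theta/(1-\theta)}=Ct^{-1-\alpha}$, where $\alpha:=(2\theta-1)/(1-\theta)>0$.

\smallskip\noindent\emph{Step 2. Identification of the limit.}
By \eqref{eq:speed}, $W_2(P_t,P_{t'})\le Ct^{-\alpha/2}$ for $t\le t'\le2t$. Summing over dyadic intervals shows that $P_t$ converges to a law $\pi$, with
\[
 W_2(P_t,\pi)^2\le Ct^{-\alpha}.
\]
Let $g_t$ be the message that Proposition~\ref{prop:plsi} assigns to $P_{s_t}$. Then $\|g_t-Tg_t\|\to0$. By compactness, $g_t$ converges to some $g_*\in\Sc$ along a sequence of times tending to infinity. Along this sequence $H(P_{s_t}\mid\pi^{g_*})\to0$ by \eqref{eq:H-close}, so $\pi=\pi^{g_*}$. By \eqref{eq:plsi}, also $\Fc_\infty=\Phi(g_*)=\Fc(\pi)$.

\smallskip\noindent\emph{Step 3. Decay of the relative entropy.}
Combining \eqref{eq:short}, \eqref{eq:H-close}, \eqref{eq:g-close} and \eqref{eq:good}, we obtain
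\begin{equation}\label{eq:H-from-W}
 H(P_t\mid\pi)\le C\,H(P_{s_t}\mid\pi)\le C\bigl(\Delta(t-1)+W_2(P_{s_t},\pi)^2\bigr).
\end{equation}
This completes the proof of \eqref{eq:rate}.

\smallskip\noindent\emph{Step 4. Nondegenerate limits.}
Suppose that $\pi$ is nondegenerate. We claim that there are $\delta,r>0$, depending only on $\pi$ and the model, such that
\begin{equation}\label{eq:local-lsi}
 r\,H(P\mid\pi)\le\Ic(P)\qquad\text{whenever }P\in\Qc\text{ and }W_2(P,\pi)\le\delta .
\end{equation}
If $\Ic(P)\ge\delta^2$, this follows at once from \eqref{eq:g-close} and \eqref{eq:H-close}. If $\Ic(P)<\delta^2$ and $\delta$ is small, then \eqref{eq:g-close} places $g$ in the neighborhood of Lemma~\ref{lem:loj}. There $\|g-g_*\|\le C_*\|g-Tg\|$, and the claim follows from \eqref{eq:plsi} and \eqref{eq:H-close}.

By \eqref{eq:decomp-stat} and \eqref{eq:local-lsi}, $\Delta'\le-r\Delta$ for almost every large $t$. Hence $\Delta(t)\le Ce^{-rt}$. Summing \eqref{eq:speed} over unit intervals gives $W_2(P_t,\pi)^2\le Ce^{-rt}$, and \eqref{eq:H-from-W} gives the same bound for the entropy.
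\end{proof}

\subsection{The uniqueness regime}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Here $\Sc=\{g_*\}$ and $\pi=\pi^{g_*}$. Every $P\in\Qc$ starts a solution, along which $\Fc$ decreases to $\Fc(\pi)$ by Theorem~\ref{thm:main}. So $\Fc(\pi)=\inf_\Qc\Fc$.

\smallskip\noindent\emph{Step 1. The second variation.}
Let $K_\pi\varphi=\lambda\varphi$ with $\lambda>0$, $\int\varphi\,d\rho=0$ and $\int\varphi^2d\rho=1$. Recall that $\varphi$ is bounded and Lipschitz. For small $s\in\mathbb R$, let $Q^s\in\Qc$ be the law whose leaves are conditionally independent given the root and whose edge marginal is
\[
 \bar Q^s=\bigl(1+s\varphi(x)+s\varphi(y)\bigr)\,\bar\pi .
\]
Its one-site marginal is $\rho^s=(1+s(1+\lambda)\varphi)\rho$. The chain rule gives
\[
 H(Q^s\mid\pi)=\kappa H(\bar Q^s\mid\bar\pi)-(\kappa-1)H(\rho^s\mid\rho)=O(s^2).
\]
By \eqref{eq:decomp-stat},
\begin{equation}\label{eq:second}
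\begin{aligned}
 \Fc(Q^s)-\Fc(\pi)&=\frac\kappa2H(\bar Q^s\mid\bar\pi)-(\kappa-1)H(\rho^s\mid\rho)\\
 &=\frac{s^2}2(1+\lambda)\bigl(1-(\kappa-1)\lambda\bigr)+O(|s|^3).
\end{aligned}
\end{equation}
The left side is nonnegative, so $(\kappa-1)\lambda\le1$. Since $K_\pi$ is compact, this proves that $(\kappa-1)\lambda(\pi)\le1$, with equality exactly when $\pi$ is degenerate.

\smallskip\noindent\emph{Step 2. The nondegenerate case.}
Lemma~\ref{lem:loj} gives $\|g-g_*\|\le C\|g-Tg\|$ near $g_*$. Since $\Kc$ is compact and contains no other fixed point, this bound holds on all of $\Kc$. Now \eqref{eq:plsi} and \eqref{eq:H-close} give $H(P\mid\pi)\le C\Ic(P)$ for every $P\in\Qc$. Assertion (i) follows from \eqref{eq:decomp-stat} and \eqref{eq:H}.

\smallskip\noindent\emph{Step 3. The degenerate case.}
Take $\lambda=1/(\kappa-1)$ in Step~1. The function of $s$ in \eqref{eq:second} is smooth and nonnegative, and its Taylor expansion has no quadratic term. It therefore has no cubic term either. Testing against $\varphi(x_0)$ bounds the Wasserstein distance from below. So, for small $s>0$,
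\[
 \Fc(Q^s)-\Fc(\pi)\le Cs^4,\qquad W_2(Q^s,\pi)\ge c_0s
\]
with $c_0>0$.

Let $(P_t)$ be a solution started from $Q^s$, and let $\Delta(t)=\Fc(P_t)-\Fc(\pi)$. For $\epsilon>0$ put $\tau=\epsilon s^{-2}$ and $N=\sup_{t\ge\tau}t^2\Delta(t)$. We know that $P_t\to\pi$ in $W_2$. Applying \eqref{eq:speed} on $[0,\tau]$ and on each interval $[2^i\tau,2^{i+1}\tau]$, we find
\[
 c_0s\le C\sqrt{\tau s^4}+C\sum_{i\ge0}\sqrt{\frac N{2^i\tau}}
 \le Cs\Bigl(\sqrt\epsilon+\sqrt{N/\epsilon}\Bigr),
\]
with $C$ independent of $s$ and $\epsilon$. Fix $\epsilon$ so that $C\sqrt\epsilon\le c_0/2$. Then $N\ge2c$ for some $c>0$ independent of $s$. Hence $\Delta(t)\ge ct^{-2}$ at some time $t\ge\epsilon s^{-2}$.

Letting $s\downarrow0$ produces the solutions and times in (ii). Inequality \eqref{eq:mlsi} would give $\Delta(t)\le e^{-t/C}\Delta(0)$ for all of these solutions, so it cannot hold.
\end{proof}

\subsection{Criteria and a critical example}\label{sec:criteria}
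Let $C_P$ be a common Poincar\'e constant for the $\kappa L$-tilts on $\X$. It is finite by Lemma~\ref{lem:lsi}. Let $C^2_0(\X)$ be the closure of $C_c^\infty(\X)$ in the $C^2$ norm.

\begin{proposition}\label{prop:criteria}
The stationary law is unique and nondegenerate in each of the following cases:
\[
 \text{\upshape(a)}\ \ \kappa=2;\qquad
 \text{\upshape(b)}\ \ (\kappa-1)\tanh\bigl(\tfrac12\osc W\bigr)<1;\qquad
 \text{\upshape(c)}\ \ (\kappa-1)C_P\|\nabla^2W\|_\infty<1 .
\]
For arbitrary $\kappa,U,W$ satisfying Assumption~\ref{ass}, there is a residual set of $V\in C_0^2(\X)$ for which all stationary laws of the model $(U+V,W)$ are nondegenerate.
\end{proposition}

\begin{proof}
Let $g,g'\in\Sc$ and $\pi=\pi^g$.

(a) The functions $g,g'$ are positive eigenfunctions of the symmetric operator $S$. They are not orthogonal, so they have the same eigenvalue, and $\varphi=g'/g$ solves $K_\pi\varphi=\varphi$. Any solution of this equation satisfies $\int(\varphi(x)-\varphi(y))^2d\bar\pi=0$ and is therefore constant. This gives both uniqueness and nondegeneracy.

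(b) The cross ratios of $S$ are at most $e^{2\osc W}$. Birkhoff's contraction theorem \cite{Bir} therefore gives, for bounded $u$,
\[
 \osc\log\frac{S(ge^u)}{Sg}\le\tanh\bigl(\tfrac12\osc W\bigr)\osc u .
\]
Taking $u=\log(g'/g)$ yields $g=g'$. Taking $u=s\varphi$ and letting $s\to0$ shows that the eigenvalues of $K_\pi$ on centered functions are at most $\tanh(\frac12\osc W)$.

(c) Let $u=\log(g'/g)$. For $x\in\X$ and $0\le s\le1$, the probability measure proportional to $S(x,\cdot)ge^{su}n$ is a $\kappa L$-tilt. Indeed, $g\propto(Sg)^{\kappa-1}$, the function $\log Sg-W$ is $L$-Lipschitz, and the same holds for $g'$. With covariances taken under these measures,
\[
 \nabla\log\frac{Sg'}{Sg}(x)=-\int_0^1\operatorname{Cov}\bigl(\nabla W(x-\cdot),u\bigr)\,ds .
\]
The Poincar\'e inequality gives $\Lip u\le(\kappa-1)C_P\|\nabla^2W\|_\infty\Lip u$, so $g=g'$. In the same way $\Lip(K_\pi\varphi)\le C_P\|\nabla^2W\|_\infty\Lip\varphi$, which gives nondegeneracy.

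For the last assertion we keep the reference measure $n$ fixed. The stationary laws of the perturbed model correspond to the positive zeros of
\[
 \Psi(g,V):=g-\frac{e^{-V}(Sg)^{\kappa-1}}{\int e^{-V}(Sg)^{\kappa-1}dn}.
\]
This map is smooth where the denominator is nonzero, and $D_g\Psi$ is Fredholm of index zero. At a positive zero, $D_V\Psi[V']=g\,(V'-\langle g,V'\rangle)$, and these functions are dense in $\{f:\int f\,dn=0\}$. By homogeneity, also $D_g\Psi[g]=g$. The range of $D\Psi$ is thus dense. It contains a closed subspace of finite codimension, so it is all of $L^2(n)$.

Within the open set where $D\Psi$ is onto, the zeros of $\Psi$ form a smooth separable Banach manifold, on which $(g,V)\mapsto V$ is Fredholm of index zero. By the Sard--Smale theorem \cite{Sma}, the regular values of this projection form a residual set. For such $V$, $D_g\Psi$ is invertible at every positive zero, and \eqref{eq:nondeg} applies.
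\end{proof}

\begin{example}\label{ex:critical}
We show that case (ii) of Theorem~\ref{thm:unique} occurs and that its exponent is optimal. Take $d=1$ and $\kappa=4$ and, up to constants,
\[
 W(x)=-\log\bigl(1+\tfrac23\cos x\bigr),\qquad
 U(x)=\frac{x^2}2+\log\sum_{j\in\mathbb Z}e^{-(x+2\pi j)^2/2}.
\]
Assumption~\ref{ass} holds, because $U$ is a smooth periodic perturbation of $x^2/2$. Under $e^{-U}$, the point $e^{ix}$ is uniformly distributed on the unit circle. For $g\in\Kc$ put
\[
 z(g):=\frac{\int e^{iy}e^{W}g\,dn}{\int e^Wg\,dn},\qquad\varrho:=|z(g)|\le1 .
\]
Then $Sg(x)$ is proportional to $e^{W(x)}\bigl(1+\frac23\operatorname{Re}(z(g)e^{-ix})\bigr)$. Averaging powers of the cosine gives
\[
 z(Tg)=z(g)\,\frac{1+\varrho^2/9}{1+2\varrho^2/3},\qquad
 \Phi(g)=\text{const}+\log\frac{(1+2\varrho^2/3)^2}{1+4\varrho^2/3+2\varrho^4/27}.
\]
A fixed point must have $z=0$, so the stationary law $\pi$ is unique. It is degenerate, since $K_\pi\cos=\frac13\cos$.

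Moreover, $\varrho^3\le3|z(g)-z(Tg)|\le C\|g-Tg\|$ and $|\Phi(g)-\Fc(\pi)|\le C\varrho^4$. Thus \eqref{eq:global} holds with $\theta=\frac23$. The differential inequality in the proof of Theorem~\ref{thm:main} then gives
\[
 \Fc(P_t)-\Fc(\pi)\le Ct^{-2},\qquad t>0,
\]
with one constant $C$ for all solutions such that $P_0\in\Qc$ and $\Fc(P_0)\le\Fc(\pi)+1$.
\end{example}

\subsection{Unbounded forces}\label{sec:unbounded}
In this last part we drop Assumption~\ref{ass}. We suppose only that $U,W$ are $C^2$, that $W$ is even with bounded Hessian, and that $\nabla U$ has linear growth. Identity \eqref{eq:leaf} remains valid.

\begin{proposition}\label{prop:unbounded}
Let $\pi\in\Qc$ have density proportional to $e^{-U(x_0)}\prod_{v\ge1}e^{-W(x_0-x_v)}h(x_v)$, where $\log h$ is $C^1$ and its gradient has linear growth. Suppose that $\pi$ satisfies the log-Sobolev inequality $H\le I/(2\ell_0)$, and that all conditional laws $\pi(dx_1\mid x_0)$ satisfy $H\le I/(2\ell_1)$. If $\eta:=(\kappa-1)\|\nabla^2W\|_\infty/\ell_1<1$, then
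\[
 \Fc(P)-\Fc(\pi)\le H(P\mid\pi)\le\frac{\kappa+1}{2\ell_0(1-\eta)^2}\,\Ic(P),\qquad P\in\Qc .
\]
\end{proposition}

\begin{proof}
The symmetry of $\pi$ forces $\bar\pi\propto e^{-W(x-y)}h(x)h(y)$. The computation in Lemma~\ref{lem:decomp} then gives
\begin{equation}\label{eq:decomp-unb}
 \Fc(P)-\Fc(\pi)=H(P\mid\pi)-\tfrac\kappa2H(\bar P\mid\bar\pi),
\end{equation}
and with it the first inequality.

Assume that $\Ic(P)<\infty$, so that $J:=\E^P|\nabla_1\log(P/\pi)|^2$ is finite. Since $\Ic(\pi)=0$, applying \eqref{eq:leaf} to $P$ and to $\pi$ gives
\[
 \nabla_1\log(P/\pi)=R_1+(\bar R-\gamma_P+\gamma_\pi)(x_1,x_0).
\]
The function $b$ is $\sqrt{\kappa-1}\,\|\nabla^2W\|_\infty$-Lipschitz in $(x_2,\dots,x_\kappa)$. Under $\pi$ these coordinates are independent given $(X_0,X_1)$. By tensorization and \cite{OV}, their conditional law satisfies $W_2^2\le I/\ell_1^2$. Hence $\int|\gamma_P-\gamma_\pi|^2d\bar P\le\eta^2J$, and
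\[
 \sqrt J\le\bigl(\E^P|R_1|^2+\E^P|R_0|^2\bigr)^{1/2}+\eta\sqrt J .
\]
Therefore $I(P\mid\pi)=\E^P|R_0|^2+\kappa J\le(\kappa+1)(1-\eta)^{-2}\Ic(P)$. The log-Sobolev inequality for $\pi$ concludes the proof.
\end{proof}

The proof of \eqref{eq:H} applies to any solution with $P_0\in\Qc$ whose drift has linear growth, locally uniformly in time. Suppose that $\Fc$ is bounded below. Then $\liminf_{t\to\infty}\Ic(P_t)=0$ along such a solution, so $\Fc(P_t)$ decreases to $\Fc(\pi)$ by \eqref{eq:decomp-unb} and Proposition~\ref{prop:unbounded}. It does so exponentially, at rate at least $2\ell_0(1-\eta)^2/(\kappa+1)$.

For instance, let $U=a|x|^2/2$ and $W=\beta|x|^2/2$ with $a,\beta>0$. Then $\Fc$ is bounded below because $W\ge0$. We may take $h=e^{-\sigma|x|^2/2}$, where $\sigma>a$ solves $\sigma=a+(\kappa-1)\beta\sigma/(\sigma+\beta)$. In this case $\ell_0=a$, $\ell_1=\sigma+\beta$ and $1-\eta=a/\sigma$. So the proposition applies for every degree and every coupling strength, with a rate that does not depend on $d$.

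\section*{AI statement}
This paper was written by an AI system and has not been refereed.

\end{document}
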